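\documentclass{elsart}
\usepackage{natbib}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}

\title{Mechanical Proof of the Second Law for Single Energy Eigenstates, and the Time Needed to Break It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campisi proved that the expectation value of the quantum volume entropy cannot decrease if the initial probabilities decrease with energy and the driving is the same for every member of the ensemble. Here we remove both conditions for systems of $N$ spins with few-body interactions, driven by a fixed number of bounded fields. We prove that an agent who learns the initial eigenstate exactly, and only then chooses a protocol of duration $T$, can lower the volume entropy by at most $(1+T)\exp[O(\sqrt{\ln N})]$. It follows that all but an exponentially small fraction of the individual eigenstates obey the Entropy Principle, up to subextensive terms, for all protocols at once and for times up to $N\exp(-c\sqrt{\ln N})$. Eigenstate thermalization, translation invariance and short range are not assumed. Earlier proofs covering all protocols on a given eigenstate require that state to be thermal, and stop before a signal can cross the sample. Our time scale is optimal up to the value of $c$: we construct a system in which every eigenstate can be brought to the ground state in time $N\exp(-\frac14\sqrt{\ln N})$. Thomson's formulation is obtained under the same conditions.
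\end{abstract}

\end{frontmatter}

\section{\label{sec:intro}Introduction}

The subject of this paper is the Law of Entropy Increase for a thermally isolated quantum system whose initial energy is sharply defined. Let us label the energy levels by $n=0,1,\dots$ in increasing order, and give level $n$ the \emph{volume entropy} $\ln(n+\frac12)$. Building on the arguments of \citet{Lenard78} and \citet{AN05}, \citet{Campisi08} proved the following statement, a version of which is also due to \citet{Tasaki00a}:
\begin{quote}
THE ENTROPY PRINCIPLE FOR DECREASING PROBABILITIES: If the initial levels are occupied with probabilities $p_0\geq p_1\geq\dots$, no unitary evolution lowers the expectation value of the volume entropy.
\end{quote}
The statement rests on two hypotheses. The first is the ordering of the $p_n$. It excludes a single excited eigenstate and a narrow energy shell, which are the very states that the volume entropy is meant to describe. The second is that the same unitary acts on all members of the ensemble, so that the experimenter may not use any knowledge of which level is occupied. Neither hypothesis can simply be dropped, because some unitary takes any given eigenstate to the ground state. (See \citealp{Campisi08b,VJ11}, for violations in small systems.) One has to use the fact that a laboratory offers only a few external fields, of finite strength, for a finite time.

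Two kinds of results go in this direction. \citet{Kaneko19} showed that a protocol \emph{fixed in advance} extracts extensive work from only an exponentially small fraction of the eigenstates. This leaves open that every eigenstate is defeated by a protocol of its own. \citet{HU25,HU26} and \citet{Chiba26} treat \emph{all} protocols. They assume, however, that the initial state looks thermal, and their operation times are either independent of the size of the system or small compared with its linear size.

We are going to treat all protocols, for much longer times, with no assumption that the eigenstates are thermal. Consider $N$ spins driven by $k$ fields for a time $T$. We will prove that, whatever is known about the initial eigenstate, the entropy can be lowered only by about
\begin{equation}\label{eq:Iintro}
 I=(1+T)\exp\left[O\big(\sqrt{\ln N}\big)\right].
\end{equation}
The factor multiplying $1+T$ grows more slowly than any power of $N$. This holds although the fields may be arbitrary bounded measurable functions of time, with no limit on their bandwidth or precision. The thermodynamic consequence is:
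\begin{quote}
THE ENTROPY PRINCIPLE FOR SINGLE EIGENSTATES: Apart from an exponentially small fraction, the energy eigenstates of a system with few-body interactions admit no protocol of duration $T\leq N\exp(-c\sqrt{\ln N})$ that lowers their volume entropy extensively.
\end{quote}
Here $c$ depends only on $k$. We will also prove that the statement is false for $c=\frac14$ in a system with $14$ fields. Thus the unusual form of the time scale belongs to the problem and is not a defect of the method.

We proceed in the following order. Sec.~\ref{sec:setup} defines the entropy and the allowed operations. Sec.~\ref{sec:bound} bounds the transition probabilities, and Sec.~\ref{sec:proof} derives the Entropy Principle from that bound. Sec.~\ref{sec:thomson} deals with work, and Sec.~\ref{sec:comparison} with the earlier literature. Secs.~\ref{sec:time} and \ref{sec:initial} show that the limit on the duration and the exceptional states are both necessary. Sec.~\ref{sec:conclusion} concludes.

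\section{\label{sec:setup}Quantum Volume Entropy and the informed agent}

We set $\hbar=k_B=1$. The system has $N$ sites, each with a finite-dimensional Hilbert space, and the total dimension is $K+1$. It is driven by
\begin{equation}\label{eq:H}
 H(t)=\sum_{j=1}^k\lambda_j(t)V_j,\qquad |\lambda_j(t)|\leq1,
\end{equation}
where the $\lambda_j$ are real measurable functions. A part of the Hamiltonian that is never switched off is included by holding one $\lambda_j$ equal to $1$. Each $V_j$ is a sum of Hermitian terms $v_{j,X}$ acting on non-empty sets $X$ of sites, with
\begin{equation}\label{eq:local}
 |X|\leq\kappa,\qquad \sum_{X\ni x}\|v_{j,X}\|\leq g\quad\text{for every site }x.
\end{equation}
We take $\kappa\geq2$ and $N\geq2k$. No geometry is involved in Eq.~(\ref{eq:local}). It allows short-range, disordered and mean-field interactions alike. A \emph{protocol} is a choice of the functions $\lambda_j$, and $\mathcal U_T$ is the set of evolution operators of all protocols of duration at most $T$.

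The initial and final Hamiltonians $H_i$ and $H_f$ are fixed. Normally they are of the form (\ref{eq:H}), but we shall not need this. Let $|n,i\rangle$ and $|m,f\rangle$ be orthonormal eigenbases, with energies $\varepsilon_n$ and $\varepsilon'_m$ in non-decreasing order. If there are degeneracies, any such bases will do, and levels may cross during the process. As in \citet{Campisi08}, the entropy operators are
\begin{equation}
 \mathcal S_i=\sum_{n=0}^K\ln\left(n+\tfrac12\right)|n,i\rangle\langle n,i|,\qquad
 \mathcal S_f=\sum_{m=0}^K\ln\left(m+\tfrac12\right)|m,f\rangle\langle m,f|.
\end{equation}
Their expectation values before and after the process are $S_i$ and $S_f$. A transition from $n$ to $m$ changes the entropy by $\Delta S=\ln(m+\frac12)-\ln(n+\frac12)$.

Suppose that the system is in $|n,i\rangle$ with probability $p_n$. An \emph{informed agent} is told $n$ and then applies an operator $U_n\in\mathcal U_T$ of its choice. We charge it nothing for acquiring or storing this information. The transition probabilities are
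\begin{equation}
 t_{nm}=|\langle m,f|U_n|n,i\rangle|^2 .
\end{equation}
They satisfy $\sum_mt_{nm}=1$. If $U_n$ does not depend on $n$ they also satisfy $\sum_nt_{nm}=1$, and this is the property on which Campisi's proof is built. With unrestricted $U_n$ the second sum can be as large as $K+1$. Our first task is to show that for $U_n\in\mathcal U_T$ it is at most $e^I$, where
\begin{equation}\label{eq:I}
 I=3\ell e^{\ell}\left(1+2\kappa gTe^{\ell}\right),\qquad \ell=\sqrt{\ln(2k)\,\ln N}.
\end{equation}

\section{\label{sec:bound}Bound on the transition probabilities}

Let us say that a set $\mathcal U$ of operators has \emph{weight} at most $\Gamma$ if there is a finite or countable list of non-zero operators $B_a$ such that
\begin{equation}
 \sum_a\|B_a\|\leq\Gamma,\qquad
 U=\sum_ac_a(U)B_a\quad\text{with }|c_a(U)|\leq1\text{ for all }U\in\mathcal U.
\end{equation}
The list is the same for all $U$. By pooling two lists we see that weight bounds add when we take the union of two sets. By using the list $B_aB'_b$ we see that they multiply when we take the set of products $UU'$.

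The weight controls the transition probabilities as follows. For an orthogonal projector $P$, a vector $\psi$ and $U\in\mathcal U$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}
 \|PU\psi\|^2\leq\Big(\sum_a\|PB_a\psi\|\Big)^2\leq\langle\psi|Q|\psi\rangle,
 \qquad Q=\Gamma\sum_a\frac{B_a^\dagger PB_a}{\|B_a\|}.
\end{equation}
The operator $Q$ does not depend on $U$. Since $\mathrm{Tr}\,B_a^\dagger PB_a\leq\|B_a\|^2\,\mathrm{Tr}P$, summing over the initial basis yields
\begin{equation}\label{eq:weightbound}
 \sum_n\sup_{U\in\mathcal U}\|PU|n,i\rangle\|^2\leq\mathrm{Tr}\,Q\leq\Gamma^2\,\mathrm{Tr}P.
\end{equation}
We now estimate the weight of $\mathcal U_T$ in three steps.

\emph{First step: ordered exponentials.} Take countably many Hermitian operators $L_\alpha$, continuous functions $f_\alpha:[0,1]\to[0,1]$ and numbers $b_\alpha>0$. Assume that the numbers $u_\alpha=b_\alpha\|L_\alpha\|$ have a finite sum. For real $\xi_\alpha\in[-b_\alpha,b_\alpha]$ put
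\begin{equation}\label{eq:F}
 A_\xi(z)=\sum_\alpha\xi_\alpha f_\alpha(z)L_\alpha,\qquad
 \partial_zF_\xi(z',z)=-iF_\xi(z',z)A_\xi(z),
\end{equation}
with $F_\xi(z',z')=1$. The operators $F_\xi(z',z)$ are unitary. We claim that the set of all $F_\xi(0,1)$ has weight at most
\begin{equation}\label{eq:product}
 \prod_\alpha(1+eu_\alpha).
\end{equation}

To see this, cut $[-b_\alpha,b_\alpha]$ into $q_\alpha=\max(1,\lceil u_\alpha\rceil)$ equal intervals, of half-length $\eta_\alpha=b_\alpha/q_\alpha$. Only finitely many $q_\alpha$ exceed $1$, so the range of $\xi$ is cut into the finite number $\prod_\alpha q_\alpha$ of cells. Let $\bar\xi$ be the centre of a cell and $\xi$ any point of it. The Dyson series about $\bar\xi$ reads
\begin{multline}
 F_\xi(0,1)=\sum_{r\geq0}(-i)^r\int_{0<z_1<\dots<z_r<1}d^rz\;
 F_{\bar\xi}(0,z_1)A_{\xi-\bar\xi}(z_1)F_{\bar\xi}(z_1,z_2)\\
 \cdots A_{\xi-\bar\xi}(z_r)F_{\bar\xi}(z_r,1).
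\end{multline}
Expand each $A_{\xi-\bar\xi}$ as a sum over $\alpha$. The term labelled by $(\alpha_1,\dots,\alpha_r)$ is the number $\prod_l(\xi_{\alpha_l}-\bar\xi_{\alpha_l})/\eta_{\alpha_l}$, whose modulus is at most $1$, times an operator that depends only on the label and on the cell. This operator has norm at most $\prod_l(u_{\alpha_l}/q_{\alpha_l})/r!$. Hence each cell has weight at most $\exp(\sum_\alpha u_\alpha/q_\alpha)$, and the union of the cells has weight at most $\prod_\alpha q_\alpha e^{u_\alpha/q_\alpha}$.

It remains to check that $qe^{u/q}\leq1+eu$ for $q-1\leq u\leq q$. By convexity it is enough to look at the endpoints. The cases $u=q$ and $(q,u)=(1,0)$ are evident. For $u=q-1\geq1$ we use $e^{-y}\leq1-y+y^2/2$ and obtain $qe^{1-1/q}\leq e(q-1)+e/(2q)\leq eu+1$. This proves the claim.

\emph{Second step: a short protocol is an ordered exponential.} Set
\begin{equation}\label{eq:parameters}
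 \theta=\frac{\ln(2k)}{\ell}\leq1,\qquad \zeta=e^{-\ell},\qquad \delta=\frac{\zeta}{2\kappa g}.
\end{equation}
These are chosen so that $N^\theta=e^\ell$ and $k\zeta\leq k\zeta^\theta=\frac12$. For a word $\alpha=(j_1,\dots,j_r)$ in the letters $1,\dots,k$ define the Hermitian operator
\begin{equation}
 L_\alpha=i^{\,r-1}[V_{j_r},\dots[V_{j_3},[V_{j_2},V_{j_1}]]\dots],
\end{equation}
with $L_\alpha=V_{j_1}$ for $r=1$. We use the standard estimate of such commutators \citep[see e.g.][]{KMS16}. The norms of the terms of $V_{j_1}$ add up to at most $gN$. A nested commutator of $l$ terms acts on at most $l\kappa$ sites. By Eq.~(\ref{eq:local}), one more commutator therefore multiplies the sum of the norms by at most $2l\kappa g$. Thus
\begin{equation}\label{eq:Lnorm}
 \|L_\alpha\|\leq gN(2\kappa g)^{r-1}(r-1)!\,.
\end{equation}

Given a protocol on $[0,\delta]$, let $U_z(t)$ be the evolution generated by $zH(t)$, for $0\leq z\leq1$. Then $U_0(\delta)=1$, and $U_1(\delta)$ is the operator we are interested in. Duhamel's formula for the derivative with respect to a parameter \citep{Wilcox67} gives
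\begin{equation}\label{eq:duhamel}
 \partial_zU_z(\delta)=-iU_z(\delta)\int_0^\delta U_z(t)^\dagger H(t)U_z(t)\,dt .
\end{equation}
For any fixed operator $O$ we have
\begin{equation}
 U_z(t)^\dagger OU_z(t)=O+iz\int_0^tU_z(t')^\dagger[H(t'),O]U_z(t')\,dt'.
\end{equation}
Apply this repeatedly to the integrand of Eq.~(\ref{eq:duhamel}). By Eq.~(\ref{eq:Lnorm}) the remainder after $r$ iterations has norm at most $kgN(k\zeta)^r$, which tends to zero. Hence
\begin{equation}\label{eq:flow}
 \partial_zU_z(\delta)=-iU_z(\delta)\sum_\alpha\xi_\alpha z^{|\alpha|-1}L_\alpha ,
\end{equation}
where $|\alpha|$ is the length of the word and the coefficients are the iterated integrals of \citet{Chen57},
\begin{equation}
 \xi_\alpha=\int_{\delta>t_1>\dots>t_r>0}\lambda_{j_1}(t_1)\cdots\lambda_{j_r}(t_r)\,d^rt,
 \qquad|\xi_\alpha|\leq b_\alpha=\frac{\delta^r}{r!}.
\end{equation}
Eq.~(\ref{eq:flow}) has the form (\ref{eq:F}), with $f_\alpha(z)=z^{|\alpha|-1}$. The protocol enters only through the real numbers $\xi_\alpha$. Moreover
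\begin{equation}
 eu_\alpha\leq\frac{e}{2\kappa r}N\zeta^r\leq N\zeta^r\qquad(|\alpha|=r),
\end{equation}
and $\sum_\alpha u_\alpha$ is finite, because there are $k^r$ words of length $r$ and $k\zeta\leq\frac12$.

\emph{Third step: summation.} For $0<\theta\leq1$ and $y\geq0$ one has $1+y\leq(1+y^\theta)^{1/\theta}$, and so $\ln(1+y)\leq y^\theta/\theta$. By Eq.~(\ref{eq:product}), $\mathcal U_\delta$ has weight at most $\Gamma_\delta$ with
\begin{equation}\label{eq:step}
 \ln\Gamma_\delta=\sum_{r\geq1}k^r\ln(1+N\zeta^r)
 \leq\frac{N^\theta}{\theta}\sum_{r\geq1}(k\zeta^\theta)^r
 =\frac{\ell e^\ell}{\ln(2k)}\leq\frac32\,\ell e^\ell .
\end{equation}
A protocol can be prolonged at will by setting all fields to zero. Every element of $\mathcal U_T$ is therefore a product of $\lceil T/\delta\rceil\leq1+2\kappa gTe^\ell$ elements of $\mathcal U_\delta$, and $\mathcal U_T$ has weight at most $e^{I/2}$. Inserting this into Eq.~(\ref{eq:weightbound}) we arrive at our basic inequality: for every projector $P$,
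\begin{equation}\label{eq:basic}
 \sum_n\sup_{U\in\mathcal U_T}\|PU|n,i\rangle\|^2\leq e^I\,\mathrm{Tr}P .
\end{equation}
In particular, for every informed agent and every $m$,
\begin{equation}\label{eq:column}
 \sum_nt_{nm}\leq e^I .
\end{equation}

\section{\label{sec:proof}Proof of the Entropy Principle}

We first keep the ordering $p_0\geq p_1\geq\dots$ and let the agent be informed. Such a $p$ is a mixture of flat distributions on $\{0,\dots,M-1\}$, with weights $M(p_{M-1}-p_M)$, where $p_{K+1}=0$. For fixed $U_n$ the two inequalities that we are about to prove are linear in $p$, so we may assume that $p$ is flat. By Eq.~(\ref{eq:column}) the final probabilities then obey
\begin{equation}\label{eq:cap}
 p'_m=\frac1M\sum_{n<M}t_{nm}\leq\frac{e^I}{M}.
\end{equation}

Let $f(y)=\ln(\lfloor y\rfloor+\frac12)$, and let $G(y)$ be the average of $f$ over $[0,y]$. Then $S_i=G(M)$, while $S_f$ is the average of $f$ with the density $p'_{\lfloor y\rfloor}$. Since $f$ is non-decreasing, the smallest average allowed by Eq.~(\ref{eq:cap}) is obtained by packing the density against the origin. Hence $S_f\geq G(Me^{-I})$. Now write
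\begin{equation}
 G(y)=\ln y-1+\frac{C(y)}{y},\qquad C(y)=\int_0^y\big(f(y')-\ln y'\big)\,dy' .
\end{equation}
The increments
\begin{equation}
 C(m+1)-C(m)=-\int_0^{1/2}\ln\left(1-\frac{u^2}{(m+\frac12)^2}\right)du
\end{equation}
decrease with $m$. The broken line through the points $(m,C(m))$ is therefore concave, and it starts at the origin. The function $C$ lies above this line, because it is concave on each interval $[m,m+1]$. It follows that $C(y)/y\geq C(M)/M$ for $0<y\leq M$. Thus $G(Me^{-I})\geq G(M)-I$, that is
\begin{equation}\label{eq:mean}
 S_f\geq S_i-I .
\end{equation}
If the agent ignores $n$, Eq.~(\ref{eq:column}) holds with $I=0$, and we recover Campisi's inequality $S_f\geq S_i$.

The fluctuations are controlled as well. Let $s>0$. If $n<M$ and $\Delta S\leq-I-s$, then $m+\frac12\leq y$ with $y=Me^{-I-s}$. At most $2y$ integers $m\geq0$ satisfy this condition, and each has probability at most $e^I/M$. Therefore, for every informed agent and every decreasing $p$,
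\begin{equation}\label{eq:tail}
 \mathrm{Prob}\,(\Delta S\leq-I-s)\leq2e^{-s}.
\end{equation}

We can now remove the ordering. Call the level $n$ \emph{exceptional}, and write $n\in\mathcal E_s$, if there exists $U\in\mathcal U_T$ which, applied to $|n,i\rangle$, gives $\Delta S\leq-I-2s$ with probability larger than $e^{-s}$. Let the agent use such an operator on each exceptional level. Eq.~(\ref{eq:tail}), with $2s$ in place of $s$ and $p$ flat, gives $M^{-1}\#\{n\in\mathcal E_s:n<M\}\,e^{-s}\leq2e^{-2s}$. We have proved that
\begin{equation}\label{eq:count}
 \#\{n\in\mathcal E_s:\ n<M\}\leq2Me^{-s}\qquad\text{for all }1\leq M\leq K+1,
\end{equation}
and that every other eigenstate satisfies
\begin{equation}\label{eq:single}
 \mathrm{Prob}\,(\Delta S\leq-I-2s)\leq e^{-s}\qquad\text{for all }U\in\mathcal U_T .
\end{equation}
The set $\mathcal E_s$ is one and the same for all protocols and all initial probabilities. Since $\Delta S\geq-\ln(2K+1)$ always, an \emph{arbitrary} distribution $p$, ordered or not, satisfies
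\begin{equation}\label{eq:anyp}
 S_f-S_i\geq-I-2s-\Big(e^{-s}+\sum_{n\in\mathcal E_s}p_n\Big)\ln(2K+1).
\end{equation}

All these inequalities hold at finite $N$. To pass to the thermodynamic limit, keep $k,\kappa,g$ and the dimension per site fixed. By Eq.~(\ref{eq:I}),
\begin{equation}\label{eq:regime}
 I=o(N)\quad\text{if}\quad T\leq N\exp\big(-c\sqrt{\ln N}\big),\qquad c>2\sqrt{\ln(2k)} .
\end{equation}
Take $s=\epsilon N$ with any $\epsilon>0$, and $N$ large. Among the $M$ lowest eigenstates, all but a fraction $2e^{-\epsilon N}$ have the following property: under every protocol, the probability that the entropy drops by $3\epsilon N$ or more is at most $e^{-\epsilon N}$. In an energy shell that contains $Me^{-o(N)}$ of these states, the exceptional fraction is at most $e^{-\epsilon N+o(N)}$. This is the Entropy Principle for single eigenstates announced in Sec.~\ref{sec:intro}.

A thermodynamic process often includes pauses in which the system relaxes, and these may be far longer than $T$. A final pause under $H_f$ does not change the distribution of $\mathcal S_f$. Suppose that the agent may also insert $q$ intermediate pauses, each of length at most $\tau$, during which the fields are held at constant values of its choice. A pause is an operator of the form (\ref{eq:F}) with $L_j=V_j$, $f_j=1$ and $b_j=\tau$. The set of pauses thus has weight at most $(1+egN\tau)^k$. The driven stretches, of total length $T$, can be written as $J=\lfloor T/\delta\rfloor+q+1$ elements of $\mathcal U_\delta$. There are at most $2^{J+q}$ ways to interleave them with the pauses. Hence Eqs.~(\ref{eq:basic})--(\ref{eq:anyp}) remain true with $I$ replaced by
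\begin{equation}
 3J\ell e^\ell+2(J+q)\ln2+2kq\ln(1+egN\tau).
\end{equation}
In the regime (\ref{eq:regime}) this is still $o(N)$ for a fixed number of pauses of length $e^{o(N)}$.

\section{\label{sec:thomson}Thomson's formulation for single eigenstates}

The same bound governs the work. The least average work that must be done on the eigenstate $|n,i\rangle$ is
\begin{equation}
 W_n=\inf_{U\in\mathcal U_T}\langle n,i|U^\dagger H_fU|n,i\rangle-\varepsilon_n .
\end{equation}
For any $\beta>0$ and any choice of the $U_n$, Jensen's inequality and Eq.~(\ref{eq:column}) give
\begin{equation}\label{eq:jensen}
 \sum_ne^{-\beta\sum_mt_{nm}\varepsilon'_m}\leq\sum_{n,m}t_{nm}e^{-\beta\varepsilon'_m}\leq e^IZ_f,
\end{equation}
where $Z_f=\mathrm{Tr}\,e^{-\beta H_f}$. Optimizing each $U_n$ separately, we obtain
\begin{equation}\label{eq:work}
 \sum_ne^{-\beta(\varepsilon_n+W_n)}\leq e^IZ_f .
\end{equation}
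For a cyclic process, $H_f=H_i$ and $Z_f=Z$. Each level with $\varepsilon_n\leq E$ and $W_n\leq-w$ contributes at least $e^{\beta(w-E)}$ to the sum. Therefore
\begin{equation}\label{eq:thomson}
 \#\{n:\ \varepsilon_n\leq E,\ W_n\leq-w\}\leq e^{I-\beta w}\,Ze^{\beta E}.
\end{equation}
Let $\Phi(E)$ be the number of levels up to $E$. Suppose that the ensembles are equivalent at this energy, in the sense that $\ln Z+\beta E=\ln\Phi(E)+o(N)$ for the corresponding $\beta>0$. Then in the regime (\ref{eq:regime}) we have:
\begin{quote}
THOMSON'S FORMULATION FOR SINGLE EIGENSTATES: Among the eigenstates up to energy $E$, the fraction from which some cyclic protocol extracts an average work of at least $w$ is at most $e^{-\beta w+o(N)}$.
\end{quote}

The second inequality in Eq.~(\ref{eq:jensen}) has a further meaning. For a canonical initial state, let $W=\varepsilon'_m-\varepsilon_n$ and let $\Delta F$ be the change of free energy. That inequality then says that $\langle e^{-\beta(W-\Delta F)}\rangle\leq e^I$. The left-hand side is the efficacy of feedback control introduced by \citet{SU10}; see \citet{MT11} for the quantum case. So the efficacy is limited by the fields through which the agent acts, however much the agent has learned.

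\section{\label{sec:comparison}Comparison with other proofs of the Second Law}

\citet{Campisi08} and \citet{Tasaki00a} allow any unitary, but it must be chosen independently of $n$ and the probabilities must decrease. Degenerate spectra were included later by \citet{Campisi16}. The result of \citet{Tasaki00b} for pure states concerns a given operation preceded by a typical waiting time, and needs a superposition of many levels. The counting bound of \citet{Kaneko19} is the closest antecedent of Eqs.~(\ref{eq:count}) and (\ref{eq:thomson}), and we have used the same way of passing from a sum over levels to a count. In their bound the exceptional set depends on the unitary. In ours the supremum over protocols stands inside the sum over levels. \citet{Baba23} studied optimized protocols numerically, and asked how the control time needed to extract work scales with the size. For a fixed number of fields, extensive work and a non-vanishing fraction of a shell, Eqs.~(\ref{eq:regime}) and (\ref{eq:thomson}) show that it is at least $N^{1-o(1)}$.

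The existing results that cover all protocols use short-range interactions on a lattice with $N=L^d$ sites. \citet{Chiba26} consider operations of the form (\ref{eq:H}). They prove Planck's principle and a law of entropy increase for states that are thermal with respect to all additive observables, and for $T$ independent of $L$. They also show that no longer time is possible for that entire class of states. \citet{HU25,HU26} allow every local term to be controlled, and reach $T=o(l)$ for states that are thermal on a length scale $l\leq L/2$. \citet{Nakai26} add local measurement and feedback, for times $O(L^s)$ with $s<1$. All these arguments rely on the finite speed at which correlations spread.

Our argument uses instead the small number of fields. It reaches $T=L^{d-o(1)}$, which for $d\geq2$ is far beyond the crossing time. In every dimension it also applies to integrable, localized and long-range systems, without asking whether their eigenstates are thermal. It does not contain the results just quoted, since it allows an exceptional set and does not allow independent control of every site.

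That control is limited by the information carried by the pulses is an idea of \citet{LM14}, who assume a finite bandwidth and resolution. \citet{Poulin11} and \citet{BL18} count the evolutions reachable when all local terms vary independently. The logarithm of their counts is at least extensive, which is too large for our purpose. Iterated integrals have been used to bound the complexity of classical control systems by \citet{HR24}. A factor $\exp[O(\sqrt{\ln})]$, arising from a balance between the length of a time step and the order of an expansion, is familiar from Hamiltonian simulation \citep{Berry07}. What we add is the subextensive bound (\ref{eq:basic}), its thermodynamic consequences, and the following proof that its form cannot be improved.

\section{\label{sec:time}The role of the operation time}

Take $N$ spins with states $0$ and $1$, and let $\hat n_x$ project spin $x$ on $1$. Let
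\begin{equation}\label{eq:H0}
 H_i=H_f=V_1=\sum_x\omega_x\hat n_x ,
\end{equation}
with rationally independent $\omega_x\in[\frac12,1]$. The spectrum is non-degenerate, the eigenstates are the bit strings, and the ground state is $0\dots0$. During the protocols below, $V_1$ is off and only one field is on at a time. Overall phases are ignored.

Our first device is a \emph{belt}, in the spirit of the globally pulsed arrays of \citet{Lloyd93} and the tape of \citet{MJ12}. It is a row of $b$ spins with three fields. One is the sum of the swap operators on the pairs $(1,2),(3,4),\dots$. Another is the sum of those on $(2,3),(4,5),\dots$. The third is $\sigma^x$ on the first spin, called the head. A pulse of length $\pi/2$ performs the swaps or flips the head. The two layers of swaps together use each neighbouring transposition once, so their product is a cycle of length $b$. In $b$ repetitions each bit visits the head once, where it may be flipped, and then returns to its place. A belt thus turns any known string into any other in time at most $3\pi b/2$. With $b=N$ we obtain a nearest-neighbour chain, with $k=4$, in which every eigenstate can be taken exactly to the ground state in time $3\pi N/2$. Hence the power of $N$ in Eq.~(\ref{eq:regime}) cannot be raised.

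To go below linear time we run many belts in parallel, and use the same few fields to send a separate instruction to each. Let $N$ be large and set
\begin{equation}
 r=\left\lfloor\sqrt{\tfrac18\log_2N}\right\rfloor,\qquad R=2^r,\qquad\phi=2^{-r},\qquad h=3r^2,\qquad\nu=2^h .
\end{equation}
There is one \emph{unit} for each of the $R$ addresses $v=(v_1,\dots,v_r)\in\{0,1\}^r$. A unit consists of $\nu$ \emph{probes}, a \emph{tree} and a \emph{data belt}. A probe is a row of spins numbered $0,\dots,r$. The tree is a complete binary tree whose level $0$ consists of the probes, with one spin at each node of the levels $1,\dots,h$. Probes and trees together use at most $(r+2)R\nu\leq2^{4r^2}\leq\sqrt N$ spins. These auxiliary spins are also joined into one belt of their own. The remaining spins are shared as evenly as possible among the $R$ data belts, which all use the same two swap fields.

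Write $|a\rangle$ for the state of a probe in which only spin $a$ equals $1$. Using the auxiliary belt, the agent first puts all probes in $|0\rangle$ and all tree spins in $0$. This takes time $O(\sqrt N)$.

\emph{Addressing.} For $b,b'\in\{0,1\}$ let $Y_{b,b'}$ be the sum of the hopping terms $\sigma^+_{a-1}\sigma^-_a+\sigma^-_{a-1}\sigma^+_a$ over all probes and all $a\in\{1,\dots,r\}$ such that $a\equiv b\pmod 2$ and $v_a=b'$. Here $v$ is the address of the probe's unit. Let $Y_*$ be the sum of $\hat n_r$ over all probes. For an address $v'$ define
\begin{equation}
 C_{v'}=e^{-i\phi Y_{r,v'_r}}\cdots e^{-i\phi Y_{1,v'_1}},\qquad
 G_{v'}=C_{v'}^\dagger\,e^{-i\phi Y_*}\,C_{v'},
\end{equation}
with the first index of $Y$ taken modulo $2$. The sequence $G_{v'}$ lasts $(2r+1)\phi$. On the span of $|0\rangle,\dots,|r\rangle$ in one probe it acts as
\begin{equation}
 G_{v'}=1+(e^{-i\phi}-1)|\chi\rangle\langle\chi|,\qquad|\chi\rangle=C_{v'}^\dagger|r\rangle .
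\end{equation}
Each factor of $C_{v'}$ is a product of rotations on disjoint pairs, and moves the excitation by at most one site. To go from $0$ to $r$, the excitation must hop from $a-1$ to $a$ in the $a$-th factor, for every $a$. That hop is present only if $v_a=v'_a$. Therefore, exactly,
\begin{equation}
 \langle\chi|0\rangle=\begin{cases}(-i\sin\phi)^r&\text{if }v'=v,\\0&\text{if }v'\neq v.\end{cases}
\end{equation}
In particular, for $v'\neq v$ both $G_{v'}$ and its adjoint leave $|0\rangle$ fixed.

Now let $\mathcal B$ be any set of addresses, and let $G$ be the product of the $G_{v'}$ with $v'\in\mathcal B$, in any order. It lasts at most $R(2r+1)\phi=2r+1$. If $v\notin\mathcal B$, the probe stays in $|0\rangle$. If $v\in\mathcal B$, then $\langle0|G|0\rangle=1+(e^{-i\phi}-1)u$ with $u=\sin^{2r}\phi$, and the probe leaves $|0\rangle$ with probability
\begin{equation}
 \pi_0=2u(1-u)(1-\cos\phi)\geq2^{-2r^2-4r-2}.
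\end{equation}
Here we used $\sin\phi\geq\phi/2$, $u\leq\frac12$ and $1-\cos\phi\geq\phi^2/4$. This probability is small, but there are many probes:
\begin{equation}\label{eq:many}
 \nu\pi_0\geq2^{r^2-4r-2}\geq N^{1/9}\qquad\text{for large }N .
\end{equation}

\emph{Amplification.} Say that a probe fires if its spin $0$ equals $0$, and that a tree node fires if its spin equals $1$. To each node attach the term $\Pi\,(1-\sigma^x)/2$, where $\sigma^x$ acts on the node and $\Pi$ projects on the states in which at least one of its two children fires. A pulse of length $\pi$ flips the node exactly when a child fires. One field is the sum of these terms over the odd levels of all trees, and another is the sum over the even levels. Let $O$ be the result of $h$ pulses of the two fields in alternation, beginning with the odd one.

Start from a bit string in which all tree spins are $0$. After pulse $l$, all nodes above level $l$ are still $0$, and a node of level $l$ fires exactly when some probe below it does. This follows by induction: pulse $l+1$ leaves level $l$ alone, writes the correct value on level $l+1$, and finds no firing child for any higher node. After $O$, therefore, the root tells whether some probe of the unit has fired. One last field is the sum over the units of $\hat n_{\rm root}(1-\sigma^x_{\rm head})/2$. Its pulse $X$, of length $\pi$, flips the head of the data belt if the root fires.

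\emph{One round.} The agent applies $G^\dagger O^\dagger XOG$, where the inverses are obtained by reversing the order and the signs of the pulses. This is the usual device of computing, copying and uncomputing \citep{Bennett73}. Let $\Pi_v$ project on the states in which no probe of unit $v$ fires, and let $\Omega_v$ be the state with all its probes in $|0\rangle$. With the tree spins at $0$, the operator $O^\dagger XO$ acts on the unit as
\begin{equation}
 \Pi_v+(1-\Pi_v)\,\sigma^x_{\rm head}.
\end{equation}
If $v\notin\mathcal B$, then $\Pi_vG\Omega_v=G\Omega_v$ and the round does nothing to the unit. If $v\in\mathcal B$, the round flips the head and restores the probes and the tree, up to an error in norm of at most
\begin{equation}
 2\|\Pi_vG\Omega_v\|=2(1-\pi_0)^{\nu/2}\leq2\exp\left(-\tfrac12N^{1/9}\right).
\end{equation}
The round lasts $O(r^2)$.

The agent, who knows the initial string, takes for $\mathcal B$ the set of belts that now have a $1$ at the head. It performs a round, advances all data belts by one step, and repeats. After $\lceil N/R\rceil$ rounds all data bits are $0$, and it clears the auxiliary spins with their own belt. The errors of unitary steps add, and at most $N$ flips are made in the rounds. The final state therefore lies within $2N\exp(-\frac12N^{1/9})$ of the ground state.

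We have used $14$ fields: $V_1$, three for the auxiliary belt, two for the data belts, five for addressing, two for the trees and one for the roots. Each is a sum of terms of norm at most $1$, acting on disjoint sets of at most three spins. So Eq.~(\ref{eq:local}) holds with $\kappa=3$ and $g=1$. Finally, $R\geq\frac12\exp\sqrt{\frac18\ln2\,\ln N}$ and $\sqrt{\frac18\ln2}>0.29$. The total duration is then
\begin{equation}\label{eq:fast}
 O\left(\frac{Nr^2}{R}+\sqrt N\right)\leq N\exp\left(-\tfrac14\sqrt{\ln N}\right)
\end{equation}
for large $N$. Within this time \emph{every} eigenstate of the system can be brought to $S_f=\ln\frac12+o(1)$.

Eqs.~(\ref{eq:regime}) and (\ref{eq:fast}) together determine the time scale. For fixed $k\geq14$, $\kappa\geq3$ and $g\geq1$, the longest time for which the Entropy Principle for single eigenstates holds throughout the class (\ref{eq:H})--(\ref{eq:local}) is
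\begin{equation}
 T_*=N\exp\left[-\Theta\big(\sqrt{\ln N}\big)\right].
\end{equation}
In the fast example each spin interacts with boundedly many others, but the interaction graph is not a lattice. For nearest-neighbour chains we have shown only that the threshold lies between the time (\ref{eq:regime}) and $3\pi N/2$.

\section{\label{sec:initial}The role of the initial state}

The exceptional set cannot be abolished, even for short times. Take the Hamiltonian (\ref{eq:H0}) with $N$ even, and add the single field $\sum_{x\leq N/2}\sigma^x_x$. Consider the string whose first half consists of ones and whose second half consists of zeros. Changing any of its ones to zeros lowers the energy, so its quantum number is at least $2^{N/2}-1$ and its entropy is extensive. Yet a pulse of length $\pi/2$ takes it to the ground state.

Such states are demanded by the reversibility of the dynamics. Whenever a protocol takes a low level to a high one, the inverse protocol takes the result back. Eq.~(\ref{eq:basic}) says that there is little room for them: all the protocols of duration $T$ together can funnel into a given final level no more than $e^I$ levels' worth of probability. In Campisi's proof the direction of the inequality comes from the ordering of the initial probabilities. In Eq.~(\ref{eq:anyp}) the ordering is replaced by a weaker condition, namely that the preparation does not concentrate on $\mathcal E_s$. Every decreasing distribution meets this condition, by Eq.~(\ref{eq:count}). So do the flat distribution on a shell and almost every single level.

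\section{\label{sec:conclusion}Conclusion}

For systems with few-body interactions and a fixed number of bounded fields, we have extended the mechanical proof of the Entropy Principle from ensembles with decreasing probabilities to almost every single eigenstate, and from a protocol fixed in advance to all protocols at once. The key is that the fields can convert knowledge of the microstate into a decrease of volume entropy only at a rate $\exp[O(\sqrt{\ln N})]$. As a result the Second Law holds up to the time $N\exp[-\Theta(\sqrt{\ln N})]$, and an explicit system shows that in general it holds no longer. We have not determined the constant in the exponent, nor the precise threshold for lattices of fixed dimension. The proof uses a finite-dimensional Hilbert space, and we make no claim about classical systems.

\end{document}
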